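\documentclass[12pt]{article}

\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{satz}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{koro}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\heading}[1]{\par\vspace{1cm}\refstepcounter{section}%
\centerline{\large\bf \thesection. #1}\nopagebreak\vspace{0.6cm}}
\newenvironment{pf}[1][Proof]{\par\noindent{\it #1.}}{\hfill$\blacksquare$\par\vspace{0.3cm}}
\newcommand{\bcite}[1]{\textbf{\cite{#1}}}
\newcommand{\pcite}[2]{\textbf{\cite[\textnormal{#1}]{#2}}}
\newcommand{\K}{\mathcal{K}^n}
\newcommand{\Kn}{\mathcal{K}^n_n}
\newcommand{\R}{\mathbb{R}}
\newcommand{\MVal}{\mathbf{MVal}}
\newcommand{\Val}{\mathbf{Val}}
\newcommand{\M}{\mathrm{M}}

\begin{document}

\sloppy

\begin{center}
{\Large Log-Concavity of Monotone Minkowski Valuations}
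\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}
\footnotesize{\noindent {\bf Abstract.} Brunn--Minkowski inequalities, with equality cases and Orlicz versions, are proved for all intrinsic volumes of all monotone homogeneous Minkowski valuations compatible with rigid motions. They are deduced from a single set inclusion, which characterizes the monotone valuations. For even valuations, monotonicity is necessary and sufficient for the corresponding inequalities for mixed volumes. The method also yields the Aleksandrov--Fenchel inequality for arbitrary averages, over the axis, of mixed volumes with coaxial bodies of revolution.}
\end{quote}

\heading{Introduction}

The intrinsic volumes are log-concave with respect to Minkowski addition. That is, if $K$ and $L$ are convex bodies in $\R^n$ with interior points, $1 \leq i \leq n$, and $0 < \lambda < 1$, then
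\begin{equation} \label{bm}
V_i((1-\lambda)K + \lambda L) \geq V_i(K)^{1-\lambda}V_i(L)^{\lambda}.
\end{equation}
For $i \geq 2$, equality occurs only for translates. The case $i = n$ is the Brunn--Minkowski inequality, whose role in geometry and analysis is described in \bcite{Gardner}.

Lutwak \bcite{Lutwak93} showed in 1993 that (\ref{bm}) remains true when a projection body operator of any order is applied to each of the three bodies. After Ludwig \bcite{Ludwig} had characterized the projection body as a Minkowski valuation, Schuster \bcite{Schu06,Schu10} proposed to extend Lutwak's inequalities to homogeneous Minkowski valuations which are only assumed to be compatible with rigid motions. For valuations of degree $j$, the range $i \leq j+1$ was settled in \bcite{Schu06,Schu10,ABS,PS}. For $i \geq j+2$, Berg, Parapatits, Schuster, and Weberndorfer \bcite{BPSW} obtained the inequalities for those valuations which are limits of derivatives of valuations of degree $i-1$. The mean section operators of Goodey and Weil \bcite{GW}, which in general are not of this kind, were treated very recently by Brauner and Ortega-Moreno \bcite{BO1} and by Brauner, Ortega-Moreno, and Schuster \bcite{BOS}.

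Lutwak's argument applies to a Minkowski valuation $\Phi$ once it is known that certain averages of the support function of $\Phi K$ are log-concave in $K$. In the work up to and including \bcite{BPSW}, these averages are themselves mixed volumes. In \bcite{BO1} they are handled by a pointwise inequality for mixed discriminants, and in \bcite{BOS} by finding one hyperplane on which all the quadratic forms to be averaged are negative semidefinite. Each of these arguments uses special features of $\Phi$. Since log-concavity is not inherited by sums, they also cannot simply be combined to treat, say, the sum of a projection body and a mean section body.

In this article we prove the complete family of inequalities for every homogeneous Minkowski valuation which is compatible with rigid motions and \emph{monotone} under set inclusion. These valuations form an infinite dimensional convex cone, which has just been classified by Brauner and Ortega-Moreno \bcite{BO2}. We show, moreover, that behind all these inequalities there is one inclusion between convex bodies, and that this inclusion holds \emph{only} for monotone valuations.

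The proof compares two directions at a time. Any two unit vectors are exchanged by a reflection, and the two corresponding values of the support function of $\Phi K$ grow at the same rate when a segment orthogonal to the mirror is added to $K$. This forces all averages over two directions to be log-concave. Helly's theorem on the line then takes us from pairs of directions to the whole sphere.

The ingredients have ancestors. The use of a segment goes back to Bonnesen's refinement of the Brunn--Minkowski inequality (see \bcite{BF}). That two log-concave polynomials with a common directional derivative have a log-concave sum is a lemma of Anari, Liu, Oveis Gharan, and Vinzant \pcite{Lemma 3.3}{ALOV}. The passage from pairs to families resembles the one for polynomials with a common interlacing (see \bcite{CS}).

\heading{Statement of principal results}

We assume throughout that $n \geq 3$. We write $\K$ for the space of convex bodies in $\R^n$, $\Kn$ for the subset of bodies with interior points, $B$ for the unit ball, and $h(K,\cdot)$ for the support function of $K$. Given $K, L \in \K$, we put
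\[K_\lambda = (1-\lambda)K + \lambda L.\]
A non-negative functional $F$ is \emph{log-concave} if $F(K_\lambda) \geq F(K)^{1-\lambda}F(L)^\lambda$ for all $K, L \in \Kn$ and $\lambda \in (0,1)$.

A \emph{Minkowski valuation} is a map $\Phi: \K \to \K$ which satisfies $\Phi(K \cup L) + \Phi(K \cap L) = \Phi K + \Phi L$ if $K \cup L$ is convex. Let $\MVal_j$ be the cone of those which are continuous, translation invariant, $\mathrm{SO}(n)$ equivariant, and homogeneous of degree $j$. We call $\Phi$ \emph{trivial} if $\Phi K = \{o\}$ for all $K$, and \emph{even} if $\Phi(-K) = \Phi K$ for all $K$. It is \emph{monotone} if $K \subseteq L$ implies $\Phi K \subseteq \Phi L$, and \emph{weakly monotone} if $K \subseteq L$ implies that $\Phi K$ is contained in a translate of $\Phi L$.

The basic examples in $\MVal_j$ are the projection body operator, given by $h(\Pi_jK,u) = V_j(K|u^\bot)$, and the mean section operator $\M_{n+1-j}$, where
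\[h(\M_kK,u) = \int_{\mathrm{AGr}_{k,n}} h((K \cap E) - s(K \cap E),u)\,dE.\]
Here $s$ is the Steiner point, $dE$ is an invariant measure on the affine $k$-planes, and empty sections contribute zero. Both $\Pi_j$ and the even part $K \mapsto \frac{1}{2}\M_kK + \frac{1}{2}\M_k(-K)$ of $\M_k$ are monotone.

For $\Phi_j \in \MVal_j$, $K, L \in \Kn$, and $\lambda \in (0,1)$, the inequality in question is
\begin{equation} \label{main}
V_i(\Phi_j((1-\lambda)K + \lambda L)) \geq V_i(\Phi_jK)^{1-\lambda}V_i(\Phi_jL)^{\lambda}.
\end{equation}
To describe what is known, let $\Lambda$ be the derivation operator of \bcite{PS}, defined by $h((\Lambda\Phi)K,\cdot) = \frac{d}{dt}\big|_{t=0}h(\Phi(K+tB),\cdot)$. For $m > j$, the class $\MVal_{j,m}$ is the closure, under locally uniform convergence, of the image under $\Lambda^{m-j}$ of the smooth valuations in $\MVal_m$. For $m \leq j$, it is all of $\MVal_j$.

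\begin{satz} \label{thmBPSW} {\bf (\cite{BPSW})} Suppose that $1 \leq i \leq n$ and $2 \leq j \leq n-1$. Every non-trivial $\Phi_j \in \MVal_{j,i-1}$ satisfies (\ref{main}), with equality only for translates.
\end{satz}

\begin{satz} \label{thmBOS} {\bf (\cite{BO1,BOS})} Suppose that $1 \leq i \leq n$. Inequality (\ref{main}) holds, with equality only for translates, for $\M_{n+1-j}$ if $3 \leq j \leq n-1$, and for the even part of $\M_{n+1-j}$ if $2 \leq j \leq n-1$.
\end{satz}

Our first result is a form of log-concavity for the convex bodies $\Phi_jK$ themselves.

\begin{satz} \label{thmincl} Let $2 \leq j \leq n-1$. A valuation $\Phi_j \in \MVal_j$ is monotone if and only if for all $K, L \in \Kn$ and $\lambda \in (0,1)$ there exists $r > 0$ such that
\begin{equation} \label{incl}
\Phi_j((1-\lambda)K + \lambda L) \supseteq (1-\lambda)\,r^{\lambda}\,\Phi_jK + \lambda\, r^{\lambda-1}\,\Phi_jL.
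\end{equation}
\end{satz}

One cannot always take $r = 1$, as the example $L = 2K$ shows. However, $r$ cancels when a homogeneous log-concave functional is applied to (\ref{incl}). This leads to our main theorem.

\begin{satz} \label{thmmain} Let $2 \leq j \leq n-1$ and let $\Phi_j \in \MVal_j$ be non-trivial and monotone. Then (\ref{main}) holds for all $1 \leq i \leq n$, $K, L \in \Kn$, and $\lambda \in (0,1)$. Equality holds precisely when $L$ is a translate of $K$. The same is true for $\Phi_j = \M_{n+1-j}$.
\end{satz}

Theorem \ref{thmmain} contains Lutwak's inequalities and Theorem \ref{thmBOS}. Its last sentence has a separate short proof, which includes the case $j = 2$. The valuations in $\MVal_{j,n-1}$ are weakly monotone \pcite{Proposition 6.4}{BPSW}, and even weakly monotone valuations are monotone. Hence, for even valuations, Theorem \ref{thmmain} also contains the volume case of Theorem \ref{thmBPSW}. In Section 5 we give, for each $2 \leq j \leq n-2$, an explicit monotone valuation to which Theorems \ref{thmBPSW} and \ref{thmBOS} do not apply for any $i \geq j+2$.

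The inclusion (\ref{incl}) also gives inequalities for general mixed volumes. For even valuations, we determine exactly when these hold.

\begin{satz} \label{thmchar} For $\Phi_j \in \MVal_j$, $2 \leq j \leq n-1$, consider the statements:
\begin{enumerate}
\item[(a)] $\Phi_j$ is monotone.
\item[(b)] $K \mapsto V(\Phi_jK[i],Q_1,\ldots,Q_{n-i})$ is log-concave for all $1 \leq i \leq n$ and all $Q_1, \ldots, Q_{n-i} \in \K$.
\item[(c)] $\Phi_j$ is weakly monotone.
\end{enumerate}
Then (a) implies (b), and (b) implies (c). If $\Phi_j$ is even, the three statements are equivalent.
\end{satz}

For $j \leq n-2$, there are even valuations in $\MVal_j$ which are not weakly monotone \bcite{BO2}, so (b) is a genuine restriction. We have not been able to decide whether (c) implies (b) when $\Phi_j$ is not even. For an arbitrary weakly monotone valuation, we obtain (\ref{main}) only for centrally symmetric $K$ and $L$ (Corollary \ref{symm}). In particular, our results do not supersede Theorem \ref{thmBPSW} for valuations which are not monotone.

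The argument behind Theorem \ref{thmincl} also produces new Aleksandrov--Fenchel inequalities. Fix a pole $\bar{e} \in S^{n-1}$. If $C$ is a convex body of revolution with axis $\R\bar{e}$, let $C(u)$ be its image under any rotation taking $\bar{e}$ to $u$.

\begin{satz} \label{thmaf} Let $2 \leq j \leq n-1$, let $K_1, \ldots, K_{j-2} \in \K$, and let $C_1, \ldots, C_{n-j}$ be convex bodies of revolution with axis $\R\bar{e}$. For a finite non-negative Borel measure $\mu$ on $S^{n-1}$, put
\[\psi(K,L) = \int_{S^{n-1}} V(K,L,K_1,\ldots,K_{j-2},C_1(u),\ldots,C_{n-j}(u))\,d\mu(u).\]
Then $\psi(K,L)^2 \geq \psi(K,K)\,\psi(L,L)$ for all $K, L \in \K$.
\end{satz}

The case where every $C_l$ is the disk $B \cap \bar{e}^\bot$ is \pcite{Theorem 2}{BOS}.

Finally, as was done in \bcite{BPSW} for Theorem \ref{thmBPSW}, we extend Theorem \ref{thmmain} to the Orlicz combinations $K +_{\varphi,\lambda} L$ of Gardner, Hug, and Weil \bcite{GHW}, which are recalled in Section 3.

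\begin{satz} \label{thmorlicz} Let $\varphi: [0,\infty) \to [0,\infty)$ be convex with $\varphi(0) = 0$ and $\varphi(1) = 1$, and let $\Phi_j$ be as in Theorem \ref{thmmain}. If $K, L \in \K$ contain the origin, $1 \leq i \leq n$, and $\lambda \in (0,1)$, then
\[V_i(\Phi_j(K +_{\varphi,\lambda} L)) \geq V_i(\Phi_jK)^{1-\lambda}V_i(\Phi_jL)^{\lambda}.\]
For strictly convex $\varphi$ and $K, L \in \Kn$, equality holds precisely when $K = L$.
\end{satz}

\heading{Background material on convex bodies and valuations}

The facts about convex bodies stated in this section without a reference can be found in \bcite{Schneider}.

Mixed volumes are non-negative, continuous, translation invariant, Minkowski linear, and monotone in each argument. By the general Brunn--Minkowski theorem, for $1 \leq i \leq n$ and $Q_1, \ldots, Q_{n-i} \in \K$,
\begin{equation} \label{genbm}
K \mapsto V(K[i],Q_1,\ldots,Q_{n-i}) \quad \mbox{is log-concave.}
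\end{equation}
The intrinsic volumes $V_1, \ldots, V_n$ are strictly monotone on $\Kn$. If a functional $F$ is positive on $\Kn$, homogeneous of degree $d > 0$, and log-concave, then
\begin{equation} \label{additive}
F(K+L)^{1/d} \geq F(K)^{1/d} + F(L)^{1/d}, \qquad K, L \in \Kn.
\end{equation}
To see this, put $\alpha = F(K)^{1/d}$ and $\beta = F(L)^{1/d}$, and apply log-concavity to $K/\alpha$ and $L/\beta$ with $\lambda = \beta/(\alpha+\beta)$.

The area measures $S_j(K,\cdot)$ satisfy
\begin{equation} \label{area}
V(L,K[j],B[n-1-j]) = \frac{1}{n}\int_{S^{n-1}} h(L,v)\,dS_j(K,v).
\end{equation}
By Minkowski's existence theorem, the measures $S_{n-1}(P,\cdot)$, $P \in \Kn$, form a convex cone. We also use the following \emph{containment criterion} (see \bcite{Lutwak98}): if $V(K,P[n-1]) \leq V(L,P[n-1])$ for all $P \in \Kn$, then a translate of $K$ is contained in $L$.

For $g \in C^2(S^{n-1})$, let $D^2g = \nabla^2 g + g\,\mathrm{Id}$, where $\nabla^2$ is the covariant Hessian. If $D^2g$ is positive definite everywhere, then $g$ is the support function of a body of class $C^2_+$. Mixed volumes extend to a symmetric multilinear form on $C^2(S^{n-1})$, for which (\ref{area}) remains valid with $g$ in place of $h(L,\cdot)$. In terms of the mixed discriminant $\mathrm{D}$, this form is
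\begin{equation} \label{discr}
V(g_1,\ldots,g_n) = \frac{1}{n}\int_{S^{n-1}} g_1\,\mathrm{D}(D^2g_2,\ldots,D^2g_n)\,dv.
\end{equation}

For $\varphi$, $K$, and $L$ as in Theorem \ref{thmorlicz}, the number $h(K +_{\varphi,\lambda} L,u)$ is the infimum of all $\alpha > 0$ with
\begin{equation} \label{orliczdef}
(1-\lambda)\,\varphi(h(K,u)/\alpha) + \lambda\,\varphi(h(L,u)/\alpha) \leq 1.
\end{equation}
The convexity of $\varphi$ gives $K +_{\varphi,\lambda} L \supseteq K_\lambda$ (see \pcite{Lemma 3.2}{BPSW}).

Let $\Val$ be the space of continuous, translation invariant, real valued valuations on $\K$. By a theorem of McMullen \bcite{McMullen}, $\nu(t_1K_1 + \cdots + t_mK_m)$ is a polynomial in $t_1, \ldots, t_m \geq 0$ for every $\nu \in \Val$. For $e \in S^{n-1}$, we put $\partial_e\nu(K) = \nu(K + [o,e]) - \nu(K)$. Then
\begin{equation} \label{segment}
\nu(K + s[o,e]) = \nu(K) + s\,\partial_e\nu(K), \qquad s \geq 0.
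\end{equation}
Indeed, the bodies $K + [o,se]$ and $K + [se,(s+t)e]$ have union $K + [o,(s+t)e]$ and intersection $K + se$. Hence the continuous function $s \mapsto \nu(K + s[o,e]) - \nu(K)$ is additive.

For a function $f$ on $[-1,1]$ and a measure $\mu$ on $S^{n-1}$, we write $(\mu \ast f)(v) = \int f(u \cdot v)\,d\mu(u)$, and we identify a function $w$ on $S^{n-1}$ with the measure $w(u)\,du$. Parts (a) and (b) of the next statement can be found in \pcite{Lemma 5.5}{BPSW}. Part (c) is the representation theorem of Schuster and Wannerer \bcite{SchuWan}, as refined by Dorrek \bcite{Dorrek}.

\begin{theorem} \label{facts} Let $\Phi_j \in \MVal_j$, $1 \leq j \leq n-1$, be non-trivial.
\begin{enumerate}
\item[(a)] Each $\Phi_jK$ has Steiner point $o$. In particular, $h(\Phi_jK,\cdot) \geq 0$.
\item[(b)] There is a constant $c > 0$ such that $V_1(\Phi_jK) = c\,V_j(K)$ for all $K \in \K$.
\item[(c)] There is a \emph{generating function} $f$ on $[-1,1]$, with $u \mapsto f(u \cdot \bar{e})$ integrable on $S^{n-1}$ and orthogonal to the linear functions, such that $h(\Phi_jK,\cdot) = S_j(K,\cdot) \ast f$ in the following sense: for $K \in \K$ and $w \in C^\infty(S^{n-1})$,
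\begin{equation} \label{rep}
\int_{S^{n-1}} h(\Phi_jK,u)\,w(u)\,du = \int_{S^{n-1}} (w \ast f)(v)\,dS_j(K,v).
\end{equation}
\end{enumerate}
\end{theorem}

The function $w \ast f$ is smooth. By the Funk--Hecke theorem, convolution with $f$ acts as a scalar on the spherical harmonics of each degree.

We note three consequences. First, by (\ref{rep}), $\Phi_j$ is $\mathrm{O}(n)$ equivariant. Second, if $\Phi_j$ is even, then its values are therefore origin-symmetric. For such bodies $A \subseteq A' + x$ implies $A \subseteq A' - x$ and hence $A \subseteq A'$. Thus an even weakly monotone $\Phi_j$ is monotone. Third, by (b), $\Phi_jB$ is a ball of positive radius. Thus a non-trivial weakly monotone $\Phi_j$ maps $\Kn$ into itself.

Finally, we need two results of Colesanti, Hug, and Saor\'{\i}n G\'omez.

\begin{theorem} \label{chs} {\bf (\cite{CHS})} Let $2 \leq j \leq n-1$, let $g \in C^2(S^{n-1})$, and put $F(K) = \int_{S^{n-1}} g\,dS_j(K,\cdot)$.
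\begin{enumerate}
\item[(a)] $F$ is monotone if and only if, at every point of $S^{n-1}$, the sum of any $n-j$ eigenvalues of $D^2g$ is non-negative.
\item[(b)] If $F \geq 0$ and $F^{1/j}$ is concave on $\K$, then $F$ is monotone.
\end{enumerate}
\end{theorem}

\heading{Averages of log-concave valuations}

In this section we give a criterion for all averages of a family of log-concave valuations to be log-concave. It starts from the observation that log-concavity in one extra variable, on which the function depends linearly, amounts to a \emph{linear} differential inequality. This is a two-variable counterpart of \pcite{Lemma 3.3}{ALOV}.

\begin{lem} \label{linear} Let $a$ and $b$ be real polynomials with $a > 0$ on $[0,1]$.
\begin{enumerate}
\item[(a)] If $(\lambda,s) \mapsto a(\lambda) + s\,b(\lambda)$ is positive and log-concave on $[0,1] \times [0,\infty)$, then
\begin{equation} \label{ode}
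b^2a'' - 2bb'a' + (b')^2a \leq 0 \qquad \mbox{on } [0,1].
\end{equation}
\item[(b)] If (\ref{ode}) holds and $b$ is not the zero polynomial, then $a$ is log-concave on $[0,1]$.
\end{enumerate}
\end{lem}
\begin{pf}
At $s = 0$, the Hessian of $\log(a + sb)$ is $a^{-2}H$, where
\[H = \begin{pmatrix} aa'' - (a')^2 & ab' - a'b \\ ab' - a'b & -b^2 \end{pmatrix}.\]
We have
\[\det H = b^2((a')^2 - aa'') - (ab' - a'b)^2 = -a\,(b^2a'' - 2bb'a' + (b')^2a).\]
In the situation of (a), $H$ is negative semidefinite, by continuity from $s > 0$. Hence $\det H \geq 0$, which is (\ref{ode}). Conversely, (\ref{ode}) implies $b^2((a')^2 - aa'') \geq 0$. If $b$ has only finitely many zeros, then $aa'' \leq (a')^2$ follows on all of $[0,1]$.
\end{pf}

\noindent {\bf Definition} \emph{Two valuations $\nu_1, \nu_2 \in \Val$ are called \emph{linked} if there exists $e \in S^{n-1}$ such that, for every $K \in \Kn$,
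\[\partial_e\nu_1(K) = \partial_e\nu_2(K),\]
and $\nu_1(K) = \nu_2(K)$ whenever this common value is zero.}

\begin{prop} \label{pair} If $\nu_1, \nu_2 \in \Val$ are positive on $\Kn$, log-concave, and linked, then every convex combination of $\nu_1$ and $\nu_2$ is log-concave.
\end{prop}
\begin{pf}
Let $e$ be as in the definition and fix $K, L \in \Kn$. The functions
\[a_m(\lambda) = \nu_m(K_\lambda), \quad m = 1, 2, \qquad b(\lambda) = \partial_e\nu_1(K_\lambda) = \partial_e\nu_2(K_\lambda)\]
are polynomials on $[0,1]$. If $b$ is the zero polynomial, then $a_1 = a_2$ and there is nothing to prove. Otherwise, we use that, by (\ref{segment}),
\[a_m(\lambda) + s\,b(\lambda) = \nu_m(K_\lambda + s[o,e]).\]
The body on the right depends affinely on $(\lambda,s)$, so this function is positive and log-concave. By Lemma \ref{linear} (a), both $a_1$ and $a_2$ satisfy (\ref{ode}) with the same $b$. Then so does each of their convex combinations, which is therefore log-concave by Lemma \ref{linear} (b).
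\end{pf}

The direction $e$ will vary from one pair to another. This is harmless, because of the following minimax form of Helly's theorem on the line.

\begin{lem} \label{helly} Let $X \subseteq \R$ be an open interval, and let $\mathcal{G}$ be a non-empty family of differentiable convex functions on $X$ which tend to $+\infty$ at both ends of $X$. Suppose that every convex combination of two members of $\mathcal{G}$ takes a non-positive value. Then there is an $x \in X$ such that $G(x) \leq 0$ for all $G \in \mathcal{G}$.
\end{lem}
\begin{pf}
The sets $\{G \leq 0\}$ are non-empty compact intervals. Suppose that two of them are disjoint, with $\{G_1 \leq 0\}$ to the left of $\{G_2 \leq 0\}$, and choose $x_0$ strictly between them. Then $G_1(x_0) > 0$, $G_2(x_0) > 0$ and, by convexity, $G_1'(x_0) > 0 > G_2'(x_0)$. Thus some convex combination of $G_1$ and $G_2$ has a critical point, and hence its minimum, at $x_0$. This minimum is positive, a contradiction. Therefore the intervals meet pairwise, and the supremum of their left endpoints lies in all of them.
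\end{pf}

\begin{prop} \label{family} Let $\mathcal{F}$ be a non-empty family of positive functionals on $\Kn$ such that every convex combination of two of them is log-concave. Then, for $K, L \in \Kn$ and $\lambda \in (0,1)$, there exists $r > 0$ such that
\begin{equation} \label{common}
\nu(K_\lambda) \geq (1-\lambda)\,r^\lambda\,\nu(K) + \lambda\,r^{\lambda-1}\,\nu(L) \qquad \mbox{for all } \nu \in \mathcal{F}.
\end{equation}
\end{prop}
\begin{pf}
For a positive functional $\nu$, consider
\[G_\nu(x) = (1-\lambda)\exp(\lambda x)\,\nu(K) + \lambda \exp((\lambda-1)x)\,\nu(L) - \nu(K_\lambda).\]
This function is convex on $\R$, tends to $+\infty$ as $x \to \pm\infty$, and depends linearly on $\nu$. Its value at $x = \log(\nu(L)/\nu(K))$ is $\nu(K)^{1-\lambda}\nu(L)^\lambda - \nu(K_\lambda)$, which is non-positive if $\nu$ is log-concave. Hence Lemma \ref{helly} applies to $\{G_\nu: \nu \in \mathcal{F}\}$, and we take $r = \exp(x)$.
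\end{pf}

Inequality (\ref{common}) is linear in $\nu$, and its right hand side is at least $\nu(K)^{1-\lambda}\nu(L)^\lambda$, by the inequality of arithmetic and geometric means. Consequently, every average of members of $\mathcal{F}$ with respect to a non-negative measure is log-concave.

\heading{Monotone Minkowski valuations}

We now verify the hypotheses of Section 4 for the valuations $K \mapsto h(\Phi K,u)$. Afterwards we turn to mean section operators and to an example.

\begin{lem} \label{mirror} If $\nu \in \Val$ is monotone and $\sigma$ is the reflection in the hyperplane $e^\bot$, $e \in S^{n-1}$, then $\nu$ and $\nu \circ \sigma$ are linked.
\end{lem}
\begin{pf}
Since $\sigma[o,e]$ is a translate of $[o,e]$, we have $\partial_e(\nu \circ \sigma)(K) = \partial_e\nu(\sigma K)$. Choose $\rho$ with $K \subseteq \rho B$. From $\sigma x = x - 2(x \cdot e)e$ we get $\sigma K \subseteq K + [-2\rho e,2\rho e]$. Adding $s[o,e]$ to both sides and using (\ref{segment}), we find that
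\[\nu(\sigma K) + s\,\partial_e\nu(\sigma K) \leq \nu(K) + (s + 4\rho)\,\partial_e\nu(K), \qquad s \geq 0.\]
The same holds with $K$ and $\sigma K$ interchanged. Letting $s \to \infty$ gives $\partial_e\nu(\sigma K) = \partial_e\nu(K)$. If this number is zero, then the two inequalities say that $\nu(\sigma K) = \nu(K)$.
\end{pf}

The next theorem is the core of the article. It does not require homogeneity.

\begin{theorem} \label{core} Let $\Phi$ be a continuous, translation invariant, $\mathrm{O}(n)$ equivariant, and monotone Minkowski valuation such that $K \mapsto h(\Phi K,\bar{e})$ is log-concave. Then, for $K, L \in \Kn$ and $\lambda \in (0,1)$, there exists $r > 0$ such that
\[\Phi K_\lambda \supseteq (1-\lambda)\,r^\lambda\,\Phi K + \lambda\,r^{\lambda-1}\,\Phi L.\]
\end{theorem}
\begin{pf}
We may assume that $\Phi$ is non-trivial. The valuations $\nu_u(K) = h(\Phi K,u)$, $u \in S^{n-1}$, belong to $\Val$ and are monotone. By equivariance, they are all log-concave. Moreover, $\Phi(\rho B) = R(\rho)B$, where $R$ is a polynomial which is non-negative and non-decreasing on $[0,\infty)$. If $R$ vanished at some $\rho > 0$, then it would vanish identically and $\Phi$ would be trivial. Hence every $\nu_u$ is positive on $\Kn$.

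Let $u \neq v$ and let $\sigma$ be the reflection in $(u-v)^\bot$. Then $\sigma u = v$, and so $\nu_v = \nu_u \circ \sigma$. By Lemma \ref{mirror} and Proposition \ref{pair}, all convex combinations of $\nu_u$ and $\nu_v$ are log-concave. Thus Proposition \ref{family} applies to $\{\nu_u: u \in S^{n-1}\}$, and (\ref{common}) is the asserted inclusion, written in terms of support functions.
\end{pf}

For homogeneous valuations, the hypothesis of log-concavity in Theorem \ref{core} is automatic. Indeed, Brauner and Ortega-Moreno \pcite{Corollary II}{BO2} have shown that $h(\Phi_jK,\bar{e})$ is a mixed volume with bodies of revolution if $\Phi_j$ is monotone. We need only an approximate form of their result, for which we include a proof.

\begin{lem} \label{revolution} If $\Phi_j \in \MVal_j$, $2 \leq j \leq n-1$, is non-trivial and monotone, then $K \mapsto h(\Phi_jK,\bar{e})$ is a pointwise limit of valuations $K \mapsto V(K[j],C[n-j])$ with $C \in \K$. In particular, it is log-concave.
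\end{lem}
\begin{pf}
Put $k = n-j$ and let $w_N$ be the probability density on $S^{n-1}$ proportional to $(1 + u \cdot \bar{e})^N$. As $N \to \infty$,
\[\nu_N(K) = \int_{S^{n-1}} h(\Phi_jK,u)\,w_N(u)\,du + \frac{1}{N}V(K[j],B[k])\]
tends to $h(\Phi_jK,\bar{e})$. We show that each $\nu_N$ has the required form.

By (\ref{rep}) and the Funk--Hecke theorem, $\nu_N(K) = \frac{1}{n}\int g\,dS_j(K,\cdot)$, where $g(v) = p(v \cdot \bar{e})$ for a polynomial $p$. With $t = v \cdot \bar{e}$ and $y = \bar{e} - tv$, we have
\[D^2g(v) = \alpha(t)\,\mathrm{Id} + p''(t)\,y \otimes y, \qquad \alpha(t) = p(t) - tp'(t).\]
The eigenvalues are $\alpha$, with multiplicity $n-2 \geq k$, and $\alpha + (1-t^2)p''$. The first summand of $\nu_N$ is monotone. Hence Theorem \ref{chs} (a), applied to $g - 1/N$, yields
\begin{equation} \label{profile}
\alpha > 0 \quad \mbox{and} \quad k\alpha + (1-t^2)p'' > 0 \qquad \mbox{on } [-1,1].
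\end{equation}
Put $\beta = \alpha^{1/k}$ and define $q \in C^\infty[-1,1]$ by
\[q'' = \frac{p''}{k\beta^{k-1}}, \qquad q(0) = \beta(0), \qquad q'(0) = 0.\]
Since $\alpha' = -tp''$, we have $(q - tq')' = -tq'' = \beta'$, and so $q - tq' = \beta$. Thus the function $\tilde{g}(v) = q(v \cdot \bar{e})$ satisfies $D^2\tilde{g} = \beta\,\mathrm{Id} + q''\,y \otimes y$. The eigenvalues of this matrix are $\beta$ and $(k\alpha + (1-t^2)p'')/(k\beta^{k-1})$, which are positive by (\ref{profile}). Therefore $\tilde{g} = h(C,\cdot)$ for some $C \in \K$.

A mixed discriminant vanishes if $y \otimes y$ occurs in it twice. Hence, for every symmetric matrix $X$,
\begin{align*}
\mathrm{D}(X[j-1],D^2\tilde{g}[k]) &= \mathrm{D}(X[j-1],\beta^k\,\mathrm{Id} + k\beta^{k-1}q''\,y \otimes y,\mathrm{Id}[k-1]) \\
&= \mathrm{D}(X[j-1],D^2g,\mathrm{Id}[k-1]).
\end{align*}
For $K$ of class $C^2_+$, take $X = D^2h(K,\cdot)$, multiply by $h(K,\cdot)$, and integrate. By (\ref{discr}) and (\ref{area}), this gives $V(K[j],C[k]) = V(K[j],g,B[k-1]) = \nu_N(K)$. The identity extends to all $K \in \K$ by continuity. The last assertion follows from (\ref{genbm}).
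\end{pf}

For mean section operators, we obtain the inclusion up to a translation by passing to $\R^{2n}$. The identity (\ref{double}) below is an instance of Alesker's formula for the product of valuations \bcite{Alesker}.

\begin{prop} \label{meansec} For $2 \leq j \leq n-1$, the operator $\Phi_j = \M_{n+1-j}$ is weakly monotone. Moreover, for $K, L \in \Kn$ and $\lambda \in (0,1)$, there exists $r > 0$ such that (\ref{incl}) holds after a translation of its right hand side.
\end{prop}
\begin{pf}
Put $k = n+1-j$. For $P \in \Kn$, let $\phi(K) = V(K,P[n-1])$, with $\phi(\emptyset) = 0$, and let
\[\nu_P(K) = V(\M_kK,P[n-1]) = \int_{\mathrm{AGr}_{k,n}} \phi(K \cap E)\,dE.\]
By Theorem \ref{facts} (b), $\nu_P$ is positive on $\Kn$. Let $\iota(x) = (x,x)$. Fubini's theorem gives, for $\rho, t > 0$,
\[V_{2n}(\iota K + (\rho B \times tP)) = \int_{\R^n} V_n((K \cap (x + \rho B)) + tP)\,dx.\]
On the right, the coefficient of $t^{n-1}$ is
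\[n\int_{\R^n} \phi(K \cap (x + \rho B))\,dx = \sum_{l=0}^n c_{n,l}\,\rho^l \int_{\mathrm{AGr}_{l,n}} \phi(K \cap E)\,dE,\]
with constants $c_{n,l} > 0$. This equality is Hadwiger's general integral geometric theorem, which holds for every continuous valuation $\phi$ (see \pcite{Theorem 5.1.2}{SW}). Comparing the coefficients of $\rho^kt^{n-1}$, we obtain
\begin{equation} \label{double}
\nu_P(K) = c\,V(\iota K[j],(B \times \{o\})[k],(\{o\} \times P)[n-1])
\end{equation}
with $c > 0$, where the mixed volume is taken in $\R^{2n}$. Thus $\nu_P$ is monotone, and the containment criterion shows that $\M_k$ is weakly monotone.

Since $\iota$ is linear and (\ref{genbm}) extends to all convex bodies by continuity, $\nu_P$ is log-concave. The family $\{\nu_P: P \in \Kn\}$ is convex, because $\nu_P$ depends linearly on $S_{n-1}(P,\cdot)$. Hence Proposition \ref{family} provides $r > 0$ such that
\[V(\M_kK_\lambda,P[n-1]) \geq V((1-\lambda)r^\lambda \M_kK + \lambda r^{\lambda-1}\M_kL,P[n-1])\]
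for all $P \in \Kn$. It remains to apply the containment criterion once more.
\end{pf}

\noindent {\bf Example:}

\vspace{0.1cm}

\noindent Let $2 \leq j \leq n-2$ and $k = n-j$. By \pcite{Theorem A}{BO2}, a polynomial $p$ which satisfies (\ref{profile}) with non-strict inequalities has the property that $S_j(K,\cdot) \ast p$ is always a support function. The resulting valuation is monotone by Theorem \ref{chs} (a). This applies to $p(t) = 2 - kt^2$, for which the two expressions in (\ref{profile}) are $2 + kt^2$ and $k(k+2)t^2$. Adding a multiple of $\Pi_j$, we see that
\[f(t) = 2 - kt^2 + |t|\]
generates an even monotone $\Phi_j \in \MVal_j$. Since $f$ is bounded, while the generating functions of $\M_{k+1}$ and of its even part are not (see \bcite{BO2}), $\Phi_j$ is not a multiple of an operator from Theorem \ref{thmBOS}. We claim that $\Phi_j \notin \MVal_{j,m}$ for $j < m \leq n-1$.

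Otherwise, by \pcite{Corollary 5.8}{BPSW}, $\Phi_j$ is a limit of valuations with generating functions $f_l$ such that $S_m(Q,\cdot) \ast f_l$ is a support function for every $Q \in \K$. Let $w_N$ be as in the proof of Lemma \ref{revolution}. The functions $w_N \ast f_l$ and $w_N \ast f$ lie in a fixed finite dimensional space orthogonal to the linear functions, and the measures $S_j(K,\cdot)$ separate the points of this space. Hence, by (\ref{rep}), $w_N \ast f_l \to w_N \ast f$ uniformly. Convolutions with zonal functions commute, and convolution with $w_N \geq 0$ preserves support functions. Letting first $l$ and then $N$ tend to infinity, we conclude that $S_m(Q,\cdot) \ast f$ is a support function.

Now let $Q$ be the unit ball of an $m$-dimensional subspace $E$, so that $S_m(Q,\cdot)$ is uniformly distributed on $S^{n-1} \cap E^\bot$. For unit vectors $x \in E$ and $y \in E^\bot$, the value of $S_m(Q,\cdot) \ast f$ at $x\cos\theta + y\sin\theta$ is a positive multiple of
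\[\eta(\theta) = 2 - \frac{k}{n-m}\sin^2\theta + c\,|\sin\theta|\]
for some constant $c$. As $\theta \to 0^+$, the expression $\eta + \eta''$ tends to $2 - 2k/(n-m) < 0$. This is impossible for a support function.

\heading{Proofs of main results}

The converse statements in Theorems \ref{thmincl} and \ref{thmchar} rest on the following consequence of Theorem \ref{chs}. In both theorems we may assume that $\Phi_j$ is non-trivial.

\begin{lem} \label{converse} Let $\Phi_j \in \MVal_j$, $2 \leq j \leq n-1$, be non-trivial and let $w \in C^\infty(S^{n-1})$ be positive. If
\[F_w(K) = \int_{S^{n-1}} h(\Phi_jK,u)\,w(u)\,du\]
is log-concave, then it is monotone.
\end{lem}
\begin{pf}
By Theorem \ref{facts} (a) and (b), $F_w$ is non-negative on $\K$ and positive on $\Kn$. By (\ref{additive}), homogeneity, and continuity, $F_w^{1/j}$ is concave on $\K$. In view of (\ref{rep}), Theorem \ref{chs} (b) applies with $g = w \ast f$.
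\end{pf}

\begin{pf}[Proof of Theorem \ref{thmincl}]
If $\Phi_j$ is monotone, then (\ref{incl}) follows from Lemma \ref{revolution} and Theorem \ref{core}, since $\Phi_j$ is $\mathrm{O}(n)$ equivariant.

Conversely, suppose that (\ref{incl}) always holds for some $r$. For every positive $w \in C^\infty(S^{n-1})$, integration gives
\[F_w(K_\lambda) \geq (1-\lambda)r^\lambda F_w(K) + \lambda r^{\lambda-1}F_w(L) \geq F_w(K)^{1-\lambda}F_w(L)^\lambda.\]
By Lemma \ref{converse}, $F_w$ is monotone. Letting $w$ tend weakly to the Dirac measure at $u$, we see that $K \mapsto h(\Phi_jK,u)$ is monotone for each $u \in S^{n-1}$.
\end{pf}

\begin{pf}[Proof of Theorem \ref{thmmain}]
For $i = 1$, the inequality and its equality conditions follow from Theorem \ref{facts} (b) and (\ref{bm}), since $j \geq 2$. Let $i \geq 2$. Choose $r$ according to Theorem \ref{thmincl} or Proposition \ref{meansec}, and put
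\[A = r^\lambda\,\Phi_jK, \qquad A' = r^{\lambda-1}\,\Phi_jL.\]
These bodies have interior points, because $\Phi_j$ is non-trivial and weakly monotone. Since $\Phi_jK_\lambda$ contains a translate of $(1-\lambda)A + \lambda A'$, inequality (\ref{bm}) gives
\begin{align*}
V_i(\Phi_jK_\lambda) &\geq V_i((1-\lambda)A + \lambda A') \\
&\geq V_i(A)^{1-\lambda}V_i(A')^\lambda = V_i(\Phi_jK)^{1-\lambda}V_i(\Phi_jL)^\lambda.
\end{align*}

Suppose that equality holds throughout. By the equality conditions of (\ref{bm}), $A'$ is a translate of $A$. By the strict monotonicity of $V_i$, so is $\Phi_jK_\lambda$. Therefore
\[V_1(\Phi_jK_\lambda) = V_1(A)^{1-\lambda}V_1(A')^\lambda = V_1(\Phi_jK)^{1-\lambda}V_1(\Phi_jL)^\lambda,\]
and the case $i = 1$ shows that $L$ is a translate of $K$. Conversely, translates give equality because $\Phi_j$ is translation invariant.
\end{pf}

\begin{koro} \label{symm} Let $\Phi_j \in \MVal_j$, $2 \leq j \leq n-1$, be non-trivial and weakly monotone. The conclusions of Theorem \ref{thmmain} hold if $\Phi_j$ is even, and also if $K$ and $L$ are centrally symmetric.
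\end{koro}
\begin{pf}
The valuation $K \mapsto \frac{1}{2}\Phi_jK + \frac{1}{2}\Phi_j(-K)$ is non-trivial, even, and weakly monotone, and hence monotone. In either case it agrees with $\Phi_j$ on $K$, $L$, and $K_\lambda$.
\end{pf}

\begin{pf}[Proof of Theorem \ref{thmchar}]
Assume (a). Applying the monotone and homogeneous functional (\ref{genbm}) to (\ref{incl}), we obtain (b) exactly as in the proof of Theorem \ref{thmmain}.

Assume (b) and let $K \subseteq L$. If $P$ is of class $C^\infty_+$, then $S_{n-1}(P,\cdot)$ has a smooth positive density $w$, and $F_w = nV(\Phi_j\,\cdot\,,P[n-1])$ is log-concave. By Lemma \ref{converse},
\[V(\Phi_jK,P[n-1]) \leq V(\Phi_jL,P[n-1]).\]
This extends to all $P \in \Kn$ by approximation, and the containment criterion gives (c). We have seen in Section 3 that (c) implies (a) for even $\Phi_j$.
\end{pf}

\begin{pf}[Proof of Theorem \ref{thmaf}]
By adding $\varepsilon B$ to all the bodies and letting $\varepsilon \to 0$ at the end, we may assume that they have interior points. We may also assume that $\mu \neq 0$. Write $\mathbf{C}(u)$ for the tuple $(K_1,\ldots,K_{j-2},C_1(u),\ldots,C_{n-j}(u))$. The valuations $\nu_u(Q) = V(Q,Q,\mathbf{C}(u))$ belong to $\Val$, are positive on $\Kn$, and are log-concave by (\ref{genbm}).

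Let $u \neq v$ and $e = (u-v)/|u-v|$. By the projection formula for mixed volumes,
\[\partial_e\nu_u(Q) = 2V([o,e],Q,\mathbf{C}(u)) = \frac{2}{n}\,V^{e^\bot}\!(Q|e^\bot,\mathbf{C}(u)|e^\bot),\]
where $V^{e^\bot}$ is the mixed volume in $e^\bot$. This number is positive for $Q \in \Kn$. The reflection in $e^\bot$ maps $C_l(u)$ to $C_l(v)$, so these two bodies have the same projection onto $e^\bot$. Hence $\nu_u$ and $\nu_v$ are linked.

By Propositions \ref{pair} and \ref{family} and the remark following the latter, $Q \mapsto \psi(Q,Q)$ is log-concave. Now (\ref{additive}) with $d = 2$ gives
\[\psi(K+L,K+L)^{1/2} \geq \psi(K,K)^{1/2} + \psi(L,L)^{1/2}.\]
Squaring and using the bilinearity of $\psi$ completes the proof.
\end{pf}

\begin{pf}[Proof of Theorem \ref{thmorlicz}]
Put $Q = K +_{\varphi,\lambda} L$. Since $Q \supseteq K_\lambda$, the body $\Phi_jQ$ contains a translate of $\Phi_jK_\lambda$. The inequality thus follows from (\ref{main}), which extends to all $K, L \in \K$ by continuity.

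Suppose that $\varphi$ is strictly convex, that $K, L \in \Kn$, and that equality holds. Then $V_i(\Phi_jQ) = V_i(\Phi_jK_\lambda)$, so $\Phi_jQ$ and $\Phi_jK_\lambda$ are translates. Theorem \ref{facts} (b) gives $V_j(Q) = V_j(K_\lambda)$, whence $Q = K_\lambda$. Let $u \in S^{n-1}$ and $\alpha = h(K_\lambda,u)$. If $\alpha = 0$, then $h(K,u) = h(L,u) = 0$. If $\alpha > 0$, then (\ref{orliczdef}) holds for this $\alpha$, and its right hand side equals $\varphi(h(K_\lambda,u)/\alpha)$. By strict convexity, $h(K,u) = h(L,u)$. Thus $K = L$. The converse holds since $K +_{\varphi,\lambda} K = K$.
\end{pf}

We conclude with the additive forms of Theorems \ref{thmincl} and \ref{thmmain}.

\begin{koro} Let $\Phi_j \in \MVal_j$, $2 \leq j \leq n-1$, be non-trivial and monotone, and let $K, L \in \Kn$. Then there exists $\tau \in (0,1)$ such that
\[\Phi_j(K+L) \supseteq (1-\tau)^{1-j}\,\Phi_jK + \tau^{1-j}\,\Phi_jL.\]
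Moreover, for $1 \leq i \leq n$,
\[V_i(\Phi_j(K+L))^{\frac{1}{ij}} \geq V_i(\Phi_jK)^{\frac{1}{ij}} + V_i(\Phi_jL)^{\frac{1}{ij}},\]
with equality precisely when $K$ and $L$ are homothetic.
\end{koro}
\begin{pf}
Let $\nu$ be a convex combination of two of the valuations $h(\Phi_j\,\cdot\,,u)$, and put
\[G_\nu(\tau) = (1-\tau)^{1-j}\nu(K) + \tau^{1-j}\nu(L) - \nu(K+L).\]
With $S = \nu(K)^{1/j} + \nu(L)^{1/j}$, the value of $G_\nu$ at $\tau = \nu(L)^{1/j}/S$ is $S^j - \nu(K+L)$. This is non-positive by (\ref{additive}), since $\nu$ is log-concave by Theorem \ref{thmincl}. The inclusion now follows from Lemma \ref{helly} with $X = (0,1)$. The inequality and its equality conditions follow from Theorem \ref{thmmain} by the normalization used for (\ref{additive}).
\end{pf}

\end{document}
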